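\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\def\bfg{\mathbf G}
\def\cg{\mathcal G}
\def\mm{\mathcal M}
\def\CC{\mathbb C}
\def\DD{\mathbb D}
\def\NN{\mathbb N}
\def\TT{\mathbb T}
\def\ZZ{\mathbb Z}
\def\eps{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{The limit points of the Garsia numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11R06, Secondary: 11K16, 42A82}
\keywords{Garsia number, expanding polynomial, limit point, trinomial,
positive definite sequence, Bernoulli convolution.}

\begin{abstract}
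Let $\bfg\subset\CC$ be the set of Garsia numbers, that is, of algebraic
integers of norm $\pm2$ all of whose conjugates lie outside the closed unit
disk. Hare and Panju found the limit points of the real Garsia numbers above
$\sqrt2$, and showed that the positive root of every trinomial $z^m-z^n-1$,
$m>n\ge1$, is a limit point.

We prove that these roots and the number $1$ are the only limit points of the
positive Garsia numbers, and we determine all limit points of $\bfg$ in the
complex plane. We also show that for every $r>1$, all but finitely many Garsia
numbers of modulus at least $r$ satisfy an equation of one explicit form.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\bfg\subset\CC$ be the set of algebraic integers $\alpha$ of norm $\pm2$
such that every root of the minimal polynomial of $\alpha$ has modulus larger
than one. Following \cite{HP}, we call the elements of $\bfg$ \emph{Garsia
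numbers}, whether or not they are real, and we put
\begin{equation*}
\cg:=\bfg\cap(1,\infty).
\end{equation*}
All conjugates of a Garsia number have modulus at most $2$, so there are only
finitely many Garsia numbers of each degree. The simplest examples are the roots
of $z^d-2$, $d\in\NN:=\set{1,2,\ldots}$.

For integers $m>n\ge1$ we write $\lambda_{m,n}$ for the unique root of
$z^m-z^n-1$ in $(1,\infty)$. Our aim is to find the closures of $\cg$ and
$\bfg$. The answer is as follows.

\begin{theorem}\label{t11}\mbox{}
\begin{itemize}
\item[\rm (i)] The limit points of $\cg$ are exactly $1$ and the numbers
$\lambda_{m,n}$, $m>n\ge1$. Each $\lambda_{m,n}$ is a limit point from both
sides.
\item[\rm (ii)] The limit points of $\bfg$ are exactly the points of the unit
circle and the roots of modulus larger than one of the trinomials
$z^m\pm z^n\pm1$, $m>n\ge1$.
\item[\rm (iii)] Every point of $\bfg$ is isolated. The closure of $\cg$ is
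countable, and its second derived set is $\set{1}$.
\end{itemize}
\end{theorem}

The set $\cg$ comes from the theory of Bernoulli convolutions. Garsia \cite{G}
proved that the random series $\sum\pm\alpha^{-n}$ has an absolutely continuous
distribution if $\alpha\in\cg$, whereas Erd\H os \cite{E} had shown that the
distribution is singular if $\alpha\in(1,2)$ is a Pisot number. The minimal
polynomials of the elements of $\bfg$ also classify the self-affine tiles with
two digits; see \cite{PZ}. Several infinite families of such polynomials are
given in \cite{Br1}, \cite{Br2}, \cite{G}, \cite{HP}, \cite{PZ}.

The topology of the set of Pisot numbers in $(1,2)$ has long been understood.
Salem \cite{Sa} proved that the Pisot numbers form a closed set, and Amara
\cite{A} listed its limit points below $2$. The corresponding problem for
Garsia numbers was taken up by Hare and Panju \cite{HP}. They proved that every
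$\lambda_{m,n}$ is a limit point of $\cg$, and that the only limit points above
$\sqrt2$ are $\lambda_{2,1}=1.618\ldots$ and $\lambda_{3,2}=1.465\ldots$. They
also gave an algorithm which finds the Garsia numbers of an interval $[c,d]$ with
$c>\sqrt2$. To our knowledge, the determination of the limit points in
$(1,\sqrt2\,]$ and of the non-real limit points has remained open.

We obtain Theorem~\ref{t11} from a description of the Garsia numbers that stay
away from the unit circle. It involves the equations
\begin{equation}\label{11}
\frac{1}{\delta\alpha^k-1}+\frac{1}{\eta\alpha^{\ell}-1}+\eps\alpha^a=0,
\qquad a,k,\ell\in\NN,\quad \delta,\eps,\eta\in\set{-1,1}.
\end{equation}

\begin{theorem}\label{t12}\mbox{}
\begin{itemize}
\item[\rm (i)] Every solution of \eqref{11} with $|\alpha|>1$ is a Garsia number.
\item[\rm (ii)] For each $r>1$ there is an integer $K$ such that every Garsia
number $\alpha$ with $|\alpha|\ge r$ either has degree at most $K$, or satisfies
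an equation \eqref{11} with $a,k\le K$. If $r$ is rational, then such an integer
$K$ can be computed from $r$.
\end{itemize}
\end{theorem}

Part (i) is elementary and overlaps with the known families: for instance,
$k=\ell$, $\delta=\eta=1$, $\eps=-1$ gives the trinomials $z^{a+k}-z^a-2$. The
substance of the theorem is part (ii). We do not give an explicit bound for $K$.

Section~\ref{s2} identifies the reciprocals of the Garsia numbers with the zeros
in the unit disk of certain power series. The coefficients of these series are
the Fourier coefficients of finitely supported measures of mass three on the
circle, and they are integers. We then use a theorem of Helson to find the
limits of such series that still have a zero in the disk. In Section~\ref{s3} we
determine all the measures close to one of these limits, and Theorem~\ref{t12}
follows by compactness. Theorem~\ref{t11} is deduced in Section~\ref{s4}.
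Compact families of power series with integer coefficients were introduced in
the study of Pisot numbers by Salem \cite{Sa} and by Dufresnoy and Pisot
\cite{DP}. The idea of searching the tree of their initial coefficients is due to
Boyd \cite{Bo}.

\section{Garsia numbers and integral measures}\label{s2}

We denote by $\DD$ the open unit disk and by $\TT$ the unit circle. The Fourier
coefficients of a finite measure $\mu$ on $\TT$ are
$\widehat\mu(n):=\int z^n\,d\mu(z)$, $n\in\ZZ$.

\begin{definition}
A finite nonnegative measure $\mu$ on $\TT$ is \emph{integral} if
$\widehat\mu(n)\in\ZZ$ for all $n$. We write $\mm$ for the set of integral
measures of mass $3$, and for $\mu\in\mm$ we put
\begin{equation*}
h_\mu(z):=1+\sum_{n=1}^\infty\widehat\mu(n)z^n,\quad z\in\DD.
\end{equation*}
\end{definition}

An integral measure satisfies $\widehat\mu(-n)=\widehat\mu(n)$ and
$|\widehat\mu(n)|\le\widehat\mu(0)$. For $\mu\in\mm$ we have
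\begin{equation}\label{21}
1+2h_\mu(z)=\int\frac{1+\zeta z}{1-\zeta z}\,d\mu(\zeta).
\end{equation}
The real part of the integrand is positive if $|z|<1$ and negative if $|z|>1$.

Let $\sigma$ be the normalized Lebesgue measure on $\TT$. For $a\in\NN$ and
$\eps=\pm1$, let $\sigma_{a,\eps}$ be the uniform probability measure on the
roots of $z^a=\eps$. Thus $\widehat\sigma_{a,\eps}(n)=\eps^{n/a}$ if $a$ divides
$n$, and $\widehat\sigma_{a,\eps}(n)=0$ otherwise.

\begin{lemma}\label{l21}
Let $\mu$ be an integral measure.
\begin{itemize}
\item[\rm (i)] If $\widehat\mu(a)=\eps\widehat\mu(0)$ for some $a\in\NN$ and
$\eps=\pm1$, then $\widehat\mu(n+a)=\eps\widehat\mu(n)$ for all $n$.
\item[\rm (ii)] If $\mu$ has mass one, then $\mu=\sigma$ or
$\mu=\sigma_{a,\eps}$ for some $a$ and $\eps$.
\item[\rm (iii)] We have $\mu=\mu_0+f\sigma$, where $\mu_0$ is a finitely
supported integral measure with periodic Fourier coefficients, and
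$f\in\ZZ[z,z^{-1}]$ is nonnegative on $\TT$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\int|z^a-\eps|^2\,d\mu=0$, we have $z^a=\eps$ on the support of $\mu$.

(ii) If $\mu\ne\sigma$, apply (i) to the least $a\in\NN$ with
$\widehat\mu(a)\ne0$.

(iii) We use the following theorem of Helson \cite{He} (see also
\cite[Chapter~3]{R}): if the Fourier coefficients of a complex measure on $\TT$
take only the values $0$ and $1$, then they agree with a periodic sequence on
$\ZZ$ outside a finite set.

The sequence $\widehat\mu$ takes finitely many values. The indicator function of
each of its level sets is therefore a polynomial in $\widehat\mu$, and so it is
the sequence of Fourier coefficients of a measure. By Helson's theorem,
$\widehat\mu$ is the sum of a periodic integer sequence and a finitely supported
integer sequence. The first belongs to a measure $\mu_0$ carried by finitely many
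roots of unity, and the second to a measure $f\sigma$ with $f\in\ZZ[z,z^{-1}]$.
These two measures are mutually singular and their sum is nonnegative. Hence both
are nonnegative.
\end{proof}

The next result links integral measures to Garsia numbers. Combinations
$P\pm Q$ of an expanding polynomial and its reciprocal are a familiar tool; see,
e.g., \cite{BB}, \cite{GV}. The special feature of norm $\pm2$ is that $P-Q$ has
constant term one.

\begin{proposition}\label{p22}
A complex number $\alpha$ with $|\alpha|>1$ belongs to $\bfg$ if and only if
$h_\mu(1/\alpha)=0$ for some finitely supported $\mu\in\mm$. If, moreover,
$\widehat\mu(N)=3$ for some $N\in\NN$, then the degree of $\alpha$ is at most $N$.
\end{proposition}

\begin{proof}
Let $\alpha\in\bfg$ have degree $d$. Let $P$ be its minimal polynomial,
multiplied by $\pm1$ so that $P(0)=2$, and let $Q(z):=\pm z^dP(1/z)$, with the
sign chosen so that $Q(0)=1$. The function $B:=Q/P$ is holomorphic on the closed
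unit disk, $|B|=1$ on $\TT$, and $B(0)=1/2$. Hence $|B|<1$ in $\DD$. The function
\begin{equation*}
h:=\frac{Q}{P-Q}=\frac{B}{1-B}
\end{equation*}
is holomorphic in $\DD$, with $h(0)=1$ and $h(1/\alpha)=0$. Its Taylor
coefficients are integers because $P(0)-Q(0)=1$. The real part of
$1+2h=(1+B)/(1-B)$ is positive in $\DD$, so the Herglotz representation theorem
gives $h=h_\mu$ for some $\mu\in\mm$. The measure $\mu$ is the weak limit of
$\re\bigl(1+2h(\rho\overline\zeta)\bigr)\,d\sigma(\zeta)$ as $\rho\uparrow1$.
These densities tend to zero locally uniformly off the finite set where
$B(\overline\zeta)=1$. Therefore $\mu$ is finitely supported.

Conversely, suppose that $\mu\in\mm$ is finitely supported and that
$h_\mu(1/\alpha)=0$. By Lemma~\ref{l21}(iii) there is an $N\in\NN$ with
$\widehat\mu(N)=3$, and by Lemma~\ref{l21}(i) every such $N$ is a period of
$\widehat\mu$. Hence
\begin{equation*}
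Q(z):=(1-z^N)h_\mu(z)=1+\sum_{n=1}^{N-1}\widehat\mu(n)z^n+2z^N.
\end{equation*}
Now \eqref{21} is an identity between rational functions. It shows that
$\re(1+2h_\mu)<0$ for $|z|>1$, so that $Q$ has no zero there. Thus $\alpha$ is a
root of the monic integer polynomial $z^NQ(1/z)$, which has constant term $2$ and
no root in $\DD$. It follows that $\alpha$ is an algebraic integer of degree at
most $N$, that its conjugates have modulus at least one, and that its norm
divides $2$. Since $|\alpha|>1$, the norm is $\pm2$. Finally, no conjugate lies
on $\TT$, because an algebraic integer of modulus one is a unit: its inverse is
its complex conjugate.
\end{proof}

We now examine the densities $f$ that can occur in Lemma~\ref{l21}(iii). We
average $f$ over the points where one of its terms is smallest, a device that has
been used for Chowla's cosine problem; see \cite{M}.

\begin{lemma}\label{l23}
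Let $f=c_0+\sum_{n=1}^dc_n(z^n+z^{-n})$ have integer coefficients, with $d\ge1$,
$c_d\ne0$ and $c_0\le3$. Suppose that $f\ge0$ on $\TT$. Then one of the following
holds:
\begin{itemize}
\item[\rm (i)] $c_0=2$, $c_d=\pm1$, and $f=|1+c_dz^d|^2$ on $\TT$;
\item[\rm (ii)] $c_0=3$, and all zeros of $h:=1+\sum_{n=1}^dc_nz^n$ lie on $\TT$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m$ be any index with $d/2<m\le d$ and $c_m\ne0$, and let $\eta$ be the sign
of $-c_m$. Then $f\sigma_{m,\eta}$ is an integral measure of mass $c_0-2|c_m|$.
Hence $c_0\in\set{2,3}$ and $c_m=-\eta=\pm1$. We claim that
\begin{equation}\label{22}
f(z)=c_0-2\quad\text{whenever}\quad z^m=-c_m.
\end{equation}

This is clear if $c_0=2$. If $c_0=3$, then Lemma~\ref{l21}(ii) gives
$f\sigma_{m,\eta}=\sigma_{e,\eps}$ for some $e$ and $\eps$. Therefore
$\Phi:=(z^m-\eta)/(z^e-\eps)$ is a monic integer polynomial with simple roots,
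and $f$ vanishes at these roots. The zeros of $f$ on $\TT$ are multiple because
$f\ge0$, so $\Phi^2$ divides $z^df$ in $\ZZ[z]$. At a root $\zeta$ of $z^e-\eps$
we have
\begin{equation*}
f(\zeta)=\frac me\quad\text{and}\quad\Phi(\zeta)=\frac me\,\zeta^{m-e}.
\end{equation*}
Since $f(\zeta)/\Phi(\zeta)^2$ is an algebraic integer, so is $e/m$. As $e\le m$,
we get $e=m$, and \eqref{22} follows.

Let $c_0=2$. By \eqref{22} with $m=d$, the polynomial $z^df$ of degree $2d$ is
divisible by $(1+c_dz^d)^2$. This gives (i).

Let $c_0=3$, so that $f(z)-1=h(z)+h(1/z)$. The polynomial
$h(z)-c_dz^dh(1/z)$ has degree less than $d$. By \eqref{22} with $m=d$ it has
$d$ distinct zeros, so it vanishes identically. Consequently,
\begin{equation}\label{23}
c_{d-n}=c_dc_n\quad(0<n<d)\qquad\text{and}\qquad
f(z)-1=c_dz^{-d}(1+c_dz^d)h(z).
\end{equation}

Assume first that $c_n=0$ whenever $d/2<n<d$. By \eqref{23}, either
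$h=1+c_dz^d$, or $d=2j$ and $h=1+c_jz^j+z^{2j}$. In the second case $f$ takes the
values $5\pm2c_j$ at the points where $z^j=\pm1$, so that $|c_j|\le2$. In both
cases (ii) holds.

Otherwise, let $m$ be the largest index below $d$ with $c_m\ne0$, and put
$u:=d-m$. Then $m>d/2$, so $c_m=\pm1$ and $0<u<m$. By \eqref{23} we have
$c_u=c_dc_m=\pm1$ and
\begin{equation*}
h(z)=(1+c_uz^u)(1+c_mz^m)+g(z),\quad\text{where}\quad
g(z):=\sum_{u<n<m}c_nz^n.
\end{equation*}
If $z^m=-c_m$, then $h(z)=g(z)$ and $c_dz^d=-c_uz^u$. Hence \eqref{22} and
\eqref{23} show that the polynomial $z^{-u}g(z)(1-c_uz^u)$ has $m$ distinct
zeros. Its degree is less than $m$, so $g=0$, and (ii) holds again.
\end{proof}

\begin{proposition}\label{p24}
Suppose that $\mu\in\mm$ has infinite support and that $h_\mu$ has a zero in
$\DD$. Then
\begin{equation}\label{24}
\mu=|1-\delta z^k|^2\sigma+\sigma_{a,\eps}
\end{equation}
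for some $a,k\in\NN$ and $\delta,\eps\in\set{-1,1}$.
\end{proposition}

\begin{proof}
Write $\mu=\mu_0+f\sigma$ as in Lemma~\ref{l21}(iii); then $f\ne0$. If $f$ were
constant, then $\mu-\sigma$ would be a nonnegative measure of mass two, and
\eqref{21} would give $\re(1+2h_\mu)>1$ in $\DD$. This is impossible at a zero of
$h_\mu$, so Lemma~\ref{l23} applies to $f$. In case (ii) of that lemma we would
have $\mu_0=0$, and $h_\mu=h$ would have no zero in $\DD$. Hence case (i) holds.
Then $\mu_0$ has mass one, and Lemma~\ref{l21}(ii) completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t12}}\label{s3}

In the next two lemmas we fix $a,k\in\NN$ and $\delta,\eps\in\set{-1,1}$. We
denote the measure \eqref{24} by $\mu_\infty$, and we put
\begin{equation*}
\mu_{\ell,\eta}:=|1-\delta z^k|^2\sigma_{k+\ell,\delta\eta}+\sigma_{a,\eps},
\qquad\ell\in\NN,\quad\eta=\pm1.
\end{equation*}
The measures $\mu_{\ell,\eta}$ are finitely supported and belong to $\mm$.

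\begin{lemma}\label{l31}
Let $\mu=\mu_{\ell,\eta}$ and $|\alpha|>1$. Then $h_\mu(1/\alpha)=0$ if and only
if \eqref{11} holds.
\end{lemma}

\begin{proof}
Let $t_n:=\widehat\sigma_{k+\ell,\delta\eta}(n)$, so that
\begin{equation*}
\widehat\mu(n)=2t_n-\delta t_{n-k}-\delta t_{n+k}+\widehat\sigma_{a,\eps}(n).
\end{equation*}
With $X:=\delta z^k$, $Y:=\eta z^\ell$ and $Z:=\eps z^a$, summing the geometric
series gives
\begin{equation*}
h_\mu(z)=1+\frac{2XY-X-Y}{1-XY}+\frac{Z}{1-Z}
=\frac{(1-X)(1-Y)}{1-XY}+\frac{Z}{1-Z}.
\end{equation*}
Put $z=1/\alpha$, $x:=\delta\alpha^k$ and $y:=\eta\alpha^\ell$. Then
$h_\mu(z)=0$ is equivalent to
\begin{equation*}
1-\eps\alpha^a=\frac{xy-1}{(x-1)(y-1)}=1+\frac1{x-1}+\frac1{y-1}.\qedhere
\end{equation*}
\end{proof}

We show next that the measures $\mu_{\ell,\eta}$ are the only elements of $\mm$
near $\mu_\infty$, apart from $\mu_\infty$ itself. The first step of the proof is
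similar to the use of large cliques in Hoffman's work \cite{Ho} on graphs whose
least eigenvalue is bounded below.

\begin{lemma}\label{l32}
Let $L:=10^6a^2k$. If $\mu\in\mm$ satisfies
$\widehat\mu(n)=\widehat\mu_\infty(n)$ for $|n|\le L$, then $\mu=\mu_\infty$ or
$\mu=\mu_{\ell,\eta}$ for some $\ell$ and $\eta$.
\end{lemma}

\begin{proof}
Consider the signed measure $\nu:=\mu-\sigma_{a,\eps}$, and put
$s_n:=\widehat\nu(n)$. These numbers are integers with $s_{-n}=s_n$ and
$|s_n|\le4$. By assumption,
\begin{equation}\label{31}
s_0=2,\qquad s_{\pm k}=-\delta,\qquad s_n=0\quad\text{for all other $|n|\le L$.}
\end{equation}

First we show that $\nu$ is almost nonnegative. Let $A:=2ak$ and
$t:=4\cdot10^5a$, so that $(t+1)A\le L$. Note that $\widehat\sigma_{a,\eps}$ has
period $A$, and that $\widehat\mu(jA)=1$ for $0<|j|\le t$. Given $n\in\ZZ$, let
$\overline x$ be the average of the integers
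\begin{equation*}
x_j:=\widehat\mu(n+jA),\quad1\le j\le t,
\end{equation*}
and put $r_j:=x_j-\overline x$ and $R:=\sum_jr_jz^{jA}$. Since $\sum_jr_j=0$, we
have
\begin{equation*}
\int z^nR\,d\mu=\sum_jr_j^2\qquad\text{and}\qquad\int|R|^2\,d\mu=2\sum_jr_j^2.
\end{equation*}
The Cauchy--Schwarz inequality yields $\sum_jr_j^2\le6$. Hence
$|r_j|\ge1/2$ for at most $24$ indices $j$, and all the other $x_j$ are equal to
one integer, which we call $p_n$.

The lists $(x_j)$ belonging to $n$ and to $n+A$ have $t-1>48$ terms in common, so
$p_{n+A}=p_n$. If $0\le n<A$, then $k<n+jA\le L$ for $1\le j\le t$, and
\eqref{31} gives $p_n=\widehat\sigma_{a,\eps}(n)$. This equality therefore holds
for all $n$. In other words, at most $24$ of any $t$ numbers
$s_{n+A},\ldots,s_{n+tA}$ are nonzero. For every $\zeta\in\TT$ we deduce that
\begin{equation*}
|\nu(\set{\zeta})|
=\lim_{H\to\infty}\Bigl|\frac1H\sum_{n=1}^Hs_n\zeta^{-n}\Bigr|\le\frac{96}{t}.
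\end{equation*}
The measure $\nu$ is nonnegative off the $a$ roots of $z^a=\eps$. Its negative
part thus has mass at most $96a/t<60^{-2}$.

On $\ZZ[z,z^{-1}]$ we define the symmetric, integer-valued bilinear form
\begin{equation*}
\ip RS:=\int R\,\overline S\,d\nu.
\end{equation*}
It does not change when both arguments are multiplied by the same monomial
$\pm z^j$. Let $\|R\|_1$ be the sum of the absolute values of the coefficients of
$R$. If $\|R\|_1\le60$, then the estimate above gives $\ip RR>-1$. Since $\ip RR$
is an integer,
\begin{equation}\label{32}
\ip RR\ge0\quad\text{whenever}\quad\|R\|_1\le60.
\end{equation}

\medskip
Next we use \eqref{32} to determine $\nu$. If $s_n=0$ for all $n>k$, then
$\mu=\mu_\infty$. Otherwise, let $\ell$ be the least integer $\ell>k$ with
$s_\ell\ne0$; by \eqref{31} we have $\ell>L$. Let $\eta$ be the sign of
$-s_\ell$, and put
\begin{equation*}
w:=\delta z^k,\qquad g:=-\eta z^\ell,\qquad
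y_j:=\ip{gw^j}{1}=\pm s_{\ell+jk}.
\end{equation*}
Then $y_0\ge1$, and $y_j=0$ for $-12\le j\le-1$. Consider
\begin{equation*}
U:=\sum_{j=0}^6(7-j)w^j,\qquad V:=\sum_{j=0}^6(7-j)w^{-j},\qquad D:=w(gV-U),
\end{equation*}
and note that $\|D\|_1\le56$. Since $(1-w)U=7-w-\cdots-w^7$, it follows from
\eqref{31} that
\begin{equation*}
\ip VV=\ip UU=\int|(1-w)U|^2\,d\sigma=56.
\end{equation*}
Moreover,
\begin{equation*}
\ip{gV}{U}=\sum_{i,j=0}^6(7-i)(7-j)y_{-i-j}=49y_0.
\end{equation*}
Hence $0\le\ip DD=112-98y_0$, so that $y_0=1$ and $\ip DD=14$. We also have
\begin{equation*}
\ip D1=\ip{gwV}{1}-\ip{wU}{1}=(7y_1+6y_0)+7=7y_1+13.
\end{equation*}
Applying \eqref{32} to $D-2$ and to $T:=1+gw$, we obtain
\begin{equation*}
0\le\ip{D-2}{D-2}=-30-28y_1\qquad\text{and}\qquad0\le\ip TT=4+2y_1.
\end{equation*}
Therefore $y_1=-2$ and $\ip TT=0$. Now \eqref{32}, applied to $2T\pm z^n$, gives
$2\pm4\ip{T}{z^n}\ge0$. Thus the integer $\ip T{z^n}$ is zero for every $n$. As
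$T=1-\delta\eta z^{k+\ell}$, this means that
\begin{equation*}
s_{n+k+\ell}=\delta\eta s_n\quad\text{for all}\quad n\in\ZZ.
\end{equation*}
The Fourier coefficients of $|1-w|^2\sigma_{k+\ell,\delta\eta}$ satisfy the same
relation. They agree with $s_n$ for $|n|<\ell$, and this range contains
$2\ell-1\ge k+\ell$ consecutive integers. We conclude that
$\nu=|1-w|^2\sigma_{k+\ell,\delta\eta}$, that is, $\mu=\mu_{\ell,\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t12}]
(i) This follows from Lemma~\ref{l31} and Proposition~\ref{p22}.

(ii) Let $\rho:=1/r$ and $c_0:=3$. We call a nonempty word $c_1\ldots c_n$ over
the alphabet $\set{-3,\ldots,3}$ \emph{terminal} if it has at least one of the
following properties:
\begin{itemize}
\item[(a)] the matrix $(c_{|i-j|})_{0\le i,j\le n}$ is not positive semidefinite;
\item[(b)] $|1+c_1z+\cdots+c_nz^n|>3\rho^{n+1}/(1-\rho)$ whenever $|z|\le\rho$;
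\item[(c)] $c_n=3$;
\item[(d)] there is a measure $\mu$ of the form \eqref{24} such that
$n=10^6a^2k$ and $c_j=\widehat\mu(j)$ for $1\le j\le n$.
\end{itemize}

We claim that every sequence $c_1c_2\ldots$ over this alphabet has a terminal
prefix. If no prefix satisfies (a), then by Herglotz's theorem there is a
$\mu\in\mm$ with $\widehat\mu(n)=c_n$ for all $n\ge1$. If $h_\mu$ has no zero in
$\DD$, then all sufficiently long prefixes satisfy (b). If $\mu$ is finitely
supported, then some prefix satisfies (c) by Lemma~\ref{l21}(iii). In the
remaining case some prefix satisfies (d) by Proposition~\ref{p24}. This proves
the claim. The space $\set{-3,\ldots,3}^{\NN}$ is compact, so there is an integer
$K$ such that every word of length $K$ has a terminal prefix.

Now let $\alpha\in\bfg$ with $|\alpha|\ge r$. By Proposition~\ref{p22} there is a
finitely supported $\mu\in\mm$ with $h_\mu(1/\alpha)=0$. The word
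$\widehat\mu(1)\ldots\widehat\mu(n)$ is terminal for some $n\le K$. It does not
satisfy (a) because $\mu\ge0$, and it does not satisfy (b) because $h_\mu$ has a
zero of modulus at most $\rho$. If it satisfies (c), then $\alpha$ has degree at
most $K$ by Proposition~\ref{p22}. If it satisfies (d), then $a,k\le K$. Since
$\mu$ is finitely supported, Lemma~\ref{l32} gives $\mu=\mu_{\ell,\eta}$ for some
$\ell$ and $\eta$, and \eqref{11} holds by Lemma~\ref{l31}.

Finally, if $r$ is rational, then each of the properties (a)--(d) can be decided
for a given word; for (b) one may use Tarski's decision procedure for the real
field. A suitable $K$ is found by testing $K=1,2,\ldots$ in turn.
\end{proof}

\section{Proof of Theorem~\ref{t11}}\label{s4}

Given $a,k\in\NN$ and $\delta,\eps\in\set{-1,1}$, we consider on the domain
$|z|>1$ the nonconstant holomorphic functions
\begin{equation*}
F(z):=\frac1{\delta z^k-1}+\eps z^a\qquad\text{and}\qquad
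F_{\ell,\eta}(z):=F(z)+\frac1{\eta z^\ell-1}.
\end{equation*}
Equation \eqref{11} says that $F_{\ell,\eta}(\alpha)=0$. As $\ell\to\infty$, the
functions $F_{\ell,\eta}$ converge to $F$ locally uniformly. The zeros of $F$ in
this domain are the roots there of
\begin{equation}\label{41}
z^{a+k}-\delta z^a+\delta\eps,
\end{equation}
and every trinomial $z^m\pm z^n\pm1$ with $m>n\ge1$ has the form \eqref{41}.

\begin{proof}[Proof of Theorem~\ref{t11}]
(ii) No point of $\DD$ is a limit point of $\bfg$. Every point of $\TT$ is a
limit point, as the roots of the polynomials $z^d-2$ show.

Let $|\beta|>1$, and suppose that $\beta$ is the limit of distinct Garsia numbers
$\alpha_i$. We apply Theorem~\ref{t12}(ii) with some $r\in(1,|\beta|)$. Only
finitely many Garsia numbers have degree at most $K$. After passing to a
subsequence, we may therefore assume that $F_{\ell_i,\eta}(\alpha_i)=0$, where
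$a,k,\delta,\eps,\eta$ do not depend on $i$. Each $F_{\ell,\eta}$ has finitely
many zeros, so $\ell_i\to\infty$. Hence $F(\beta)=0$, and $\beta$ is a root of
\eqref{41}.

Conversely, let $\beta$ be a root of \eqref{41} with $|\beta|>1$. By Hurwitz's
theorem, the functions $F_{\ell,1}$ have zeros tending to $\beta$ as
$\ell\to\infty$. These zeros belong to $\bfg$ by Theorem~\ref{t12}(i). They
differ from $\beta$ because $F_{\ell,1}(\beta)=1/(\beta^\ell-1)\ne0$.

(i) The numbers $2^{1/d}\in\cg$ converge to $1$. By part (ii), a limit point
$\beta>1$ of $\cg$ is a root of a trinomial $z^m\pm z^n\pm1$. The trinomials
$z^m+z^n\pm1$ and $z^m-z^n+1$ are positive on $(1,\infty)$, so
$\beta=\lambda_{m,n}$.

Conversely, let $\lambda=\lambda_{m,n}$, and take $a=n$, $k=m-n$, $\delta=1$ and
$\eps=-1$. Then $F$ is strictly decreasing on $(1,\infty)$ and $F(\lambda)=0$.
Given $0<\theta<\lambda-1$, we have
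\begin{equation*}
F_{\ell,-1}(\lambda-\theta)>0>F_{\ell,-1}(\lambda)\qquad\text{and}\qquad
F_{\ell,1}(\lambda)>0>F_{\ell,1}(\lambda+\theta)
\end{equation*}
for all large $\ell$. By Theorem~\ref{t12}(i), both $(\lambda-\theta,\lambda)$
and $(\lambda,\lambda+\theta)$ meet $\cg$.

(iii) By part (ii), the limit points of $\bfg$ of modulus larger than one are
algebraic units. None of them is a Garsia number, so every point of $\bfg$ is
isolated. The closure of $\cg$ is countable by part (i). If
$\lambda_{m,n}\ge r>1$, then $r^n(r^{m-n}-1)\le1$, which holds for only finitely
many pairs $(m,n)$. Hence the numbers $\lambda_{m,n}$ can accumulate only at $1$.
They do accumulate there, because $\lambda_{2n,n}=\lambda_{2,1}^{1/n}$.
\end{proof}

\begin{remark}
Exactly four Pisot numbers are limits of Garsia numbers. Indeed, by Siegel's
theorem \cite{Si} the smallest Pisot number is
$\theta_0=\lambda_{3,1}=1.324\ldots$. The inequality $\lambda_{m,n}\ge\theta_0$
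is equivalent to $\theta_0^{-(m-n)}+\theta_0^{-m}\ge1$. Since
\begin{equation*}
\theta_0^{-1}+\theta_0^{-5}=\theta_0^{-2}+\theta_0^{-3}=1,
\end{equation*}
it holds only for $\lambda_{2,1}$, $\lambda_{3,2}$, $\lambda_{4,3}$ and
$\lambda_{5,4}=\lambda_{3,1}$, and these four numbers are Pisot numbers. No Salem
number is a limit of Garsia numbers, because a Salem number has a conjugate in
$(0,1)$, where $z^m-z^n-1$ is negative.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} M. Amara,
\emph{Ensembles ferm\'es de nombres alg\'ebriques},
Ann. Sci. \'Ecole Norm. Sup. (3) {\bf 83} (1966), 215--270.

\bibitem{BB} M. J. Bertin, D. W. Boyd,
\emph{A characterization of two related classes of Salem numbers},
J. Number Theory {\bf 50} (1995), 309--317.

\bibitem{Bo} D. W. Boyd,
\emph{Pisot and Salem numbers in intervals of the real line},
Math. Comp. {\bf 32} (1978), 1244--1260.

\bibitem{Br1} H. Brunotte,
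\emph{On Garcia numbers},
Acta Math. Acad. Paedagog. Nyh\'azi. (N.S.) {\bf 25} (2009), no. 1, 9--16.

\bibitem{Br2} H. Brunotte,
\emph{A class of quadrinomial Garsia numbers},
Integers {\bf 11B} (2011), Paper A3.

\bibitem{DP} J. Dufresnoy, Ch. Pisot,
\emph{\'Etude de certaines fonctions m\'eromorphes born\'ees sur le cercle
unit\'e. Application \`a un ensemble ferm\'e d'entiers alg\'ebriques},
Ann. Sci. \'Ecole Norm. Sup. (3) {\bf 72} (1955), 69--92.

\bibitem{E} P. Erd\H os,
\emph{On a family of symmetric Bernoulli convolutions},
Amer. J. Math. {\bf 61} (1939), 974--976.

\bibitem{G} A. M. Garsia,
\emph{Arithmetic properties of Bernoulli convolutions},
Trans. Amer. Math. Soc. {\bf 102} (1962), 409--432.

\bibitem{GV} C. Guichard, J.-L. Verger-Gaugry,
\emph{On Salem numbers, expansive polynomials and Stieltjes continued fractions},
arXiv:1402.6681.

\bibitem{HP} K. G. Hare, M. Panju,
\emph{Some comments on Garsia numbers},
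Math. Comp. {\bf 82} (2013), no. 282, 1197--1221.

\bibitem{He} H. Helson,
\emph{Note on harmonic functions},
Proc. Amer. Math. Soc. {\bf 4} (1953), 686--691.

\bibitem{Ho} A. J. Hoffman,
\emph{On graphs whose least eigenvalue exceeds $-1-\sqrt2$},
Linear Algebra Appl. {\bf 16} (1977), 153--165.

\bibitem{M} I. Mercer,
\emph{Finite searches, Chowla's cosine problem, and large Newman polynomials},
arXiv:1709.06612.

\bibitem{PZ} V. Yu. Protasov, T. Zaitseva,
\emph{Self-affine $2$-attractors and tiles},
Sb. Math. {\bf 213} (2022), no. 6, 794--830.

\bibitem{R} W. Rudin,
\emph{Fourier Analysis on Groups},
Interscience, New York, 1962.

\bibitem{Sa} R. Salem,
\emph{A remarkable class of algebraic integers. Proof of a conjecture of
Vijayaraghavan},
Duke Math. J. {\bf 11} (1944), 103--108.

\bibitem{Si} C. L. Siegel,
\emph{Algebraic integers whose conjugates lie in the unit circle},
Duke Math. J. {\bf 11} (1944), 597--602.

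\end{thebibliography}
\end{document}
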